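\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\numberwithin{equation}{section}

\title[Enumerating Cayley graphs]{A short proof of the asymptotic enumeration of Cayley graphs of fixed valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Write $CAY_d(n)$ for the number of connected $d$-valent Cayley graphs on at most $n$ vertices, up to isomorphism. Poto\v{c}nik, Spiga and Verret proved that $\log CAY_d(n)\in\Theta(d(\log n)^2)$ for $d\geq 3$, as $n\to\infty$. We give a short proof with explicit constants. The lower bound comes from one explicit family of graphs and is proved from first principles. These graphs are graphical regular representations, in every valency.
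\end{abstract}
\maketitle

\section{Introduction}

Throughout, graphs are finite, simple and connected, and logarithms are to base $2$. Given a finite group $G$ and a generating set $S=S^{-1}$ with $1\notin S$, the \emph{Cayley graph} $\Cay(G,S)$ has the elements of $G$ as vertices and the pairs $\{g,cg\}$, with $g\in G$ and $c\in S$, as edges. Right multiplication by an element of $G$ is an automorphism of this graph. When there are no other automorphisms, the graph is a \emph{graphical regular representation} (GRR).

We write $CAY_d(n)$ and $GRR_d(n)$ for the numbers of Cayley graphs and of GRRs, up to isomorphism, that have valency $d$ and at most $n$ vertices. Our subject is the main theorem of Poto\v{c}nik, Spiga and Verret~\cite[Theorem~1.1]{PSV}.

\begin{theorem}\label{main}
There are absolute constants $a,b>0$ and, for each $d\geq 3$, a constant $c_d$, such that
$$n^{ad\log n}-c_d\leq CAY_d(n)\leq n^{bd\log n}\qquad\text{for all } n\geq 1.$$
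\end{theorem}

(The additive constant is written without a subscript in~\cite{PSV}. It has to depend on $d$, as does the error term in the proof given there, because $CAY_d(d)=0$.) We obtain $a=1/300$, $b=13$ and $c_d=2^{31d^3}$. The lower bound is proved in the following stronger form.

\begin{theorem}\label{grr}
If $d\geq 3$ and $n\geq 2^{96d}$, then $GRR_d(n)\geq n^{d(\log n)/300}$.
\end{theorem}

For $d=3$, this recovers the lower bound in~\cite[Theorem~1.2]{PSV}. For $d\geq 4$, it is the lower bound predicted in~\cite[Conjecture~1.3]{PSV}, and we know of no earlier proof. The separate results of~\cite{PSV} that bound the number of cubic vertex-transitive graphs from above, and the number of $5$-arc-transitive ones from below, are not treated here.

The paper is arranged as follows. Section~\ref{sec:upper} derives the upper bound from two facts about finite simple groups, which are the only results we quote. Section~\ref{sec:history} reviews earlier approaches to the lower bound and the ideas that we borrow from them. Theorem~\ref{grr} is proved in Section~\ref{sec:lower}, which can be read on its own.

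\section{The upper bound in Theorem~\ref{main}}\label{sec:upper}

In~\cite{PSV}, the upper bound is read off from Lubotzky's enumeration of $d$-generated groups~\cite{Lub}. That result is essentially Proposition~\ref{normal} below, and a reader willing to quote it needs only the last proof in this section. Since it carries the whole weight of the upper bound, we include a proof. The strategy of bounding numbers of relations is due to Mann~\cite{Mann} and Lubotzky, and Lemma~\ref{relators} is a finite form of~\cite[Theorem~13.5(2)]{GKKL}. We work inside one finite group and treat abelian and non-abelian chief factors together.

Like Lubotzky's, the argument depends on the classification of finite simple groups. It does so through the following two facts.

\begin{theorem}\label{simple}
\begin{enumerate}
\item[(a)] \textup{(\cite{KLST})} Up to isomorphism, there are at most two simple groups of any given finite order.
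\item[(b)] \textup{(\cite[Theorem~A]{GKKL})} Every finite simple group has a profinite presentation with $2$ generators and at most $18$ relations.
\end{enumerate}
\end{theorem}

Part~(b) is obvious for groups of prime order. We use it in the following form, obtained by mapping the relators into a finite quotient of the free profinite group. A finite simple group $T$ has a generating pair $(t_1,t_2)$ such that, if $H=\langle u_1,u_2\rangle$ is finite and $u_i\mapsto t_i$ defines a homomorphism $H\to T$, then its kernel is the normal closure in $H$ of at most $18$ elements.

In the next two results, $E$ is a finite group generated by $x_1,\ldots,x_d$, where $d\geq 3$. For $N\unlhd E$, let $\rho(N)$ be the least size of a set whose normal closure in $E$ is $N$.

\begin{lemma}\label{relators}
If $N\unlhd E$, then $\rho(N)\leq d+10d\log|E:N|$.
\end{lemma}
\begin{proof}
As $\rho(E)\leq d$, it is enough to show that $\rho(M)\leq\rho(N)+10d\log|N:M|$ whenever $N/M$ is a chief factor of $E$. Such a factor is the direct product of $j$ conjugates of a simple group $T\unlhd N/M$, for some $j\leq\log|N:M|$.

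Lift the pair $(t_1,t_2)$ to $u_1,u_2\in N$ and let $H=\langle u_1,u_2\rangle$. Choose conjugates $H_1,\ldots,H_j$ of $H$ in $E$ that map onto the direct factors. Let $Y$ consist of two generators of each $H_i$, and let $B=\langle Y\rangle$. Then $HM\unlhd N=BM$, so we can choose the following elements of $M$:
\begin{enumerate}
\item at most $18$ elements whose normal closure in $H$ is $H\cap M$;
\item an element of $M\cap Hu_i^y$, for each $i\in\{1,2\}$ and $y\in Y$;
\item an element of $M\cap By^{x_i}$, for each $i\in\{1,\ldots,d\}$ and $y\in Y$;
\item an element of $M\cap Bz$, for each $z$ in a set of $\rho(N)$ normal generators of $N$.
\end{enumerate}
Let $M_0\leq M$ be their normal closure in $E$, and use bars for images in $E/M_0$. By~(3), $\overline B\unlhd\overline E$, and then $\overline B=\overline N$ by~(4). By~(2), $\overline H$ is normal in $\overline N$, and hence so are its conjugates $\overline{H_i}$. Thus $\overline N$ is the product of these $j$ normal subgroups, each of order at most $|T|$ by~(1). This gives $|N:M_0|\leq|T|^j=|N:M|$, so $M_0=M$. Therefore
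$$\rho(M)\leq 18+4j+2dj+\rho(N)\leq\rho(N)+10dj,$$
as required.
\end{proof}

\begin{proposition}\label{normal}
For $n\geq 2$, the group $E$ has at most $n^{13d\log n}$ normal subgroups of index at most $n$.
\end{proposition}
\begin{proof}
Let $L=\log n$. Fix $N\unlhd E$ of index at most $n$ and an integer $\nu$ with $2\leq\nu\leq n$. We first count the chief factors $N/M$ of order $\nu$.

Each is a direct power of a simple group, so Theorem~\ref{simple}(a) leaves at most $2\lfloor\log\nu\rfloor\leq\nu$ choices for its isomorphism type $A$. The subgroup $M$ is the kernel of an epimorphism $\pi\colon N\to A$, and conjugation gives a homomorphism $\alpha\colon E\to\Aut(A)$ with $\pi(z^g)=\pi(z)^{\alpha(g)}$ for $z\in N$ and $g\in E$. Since $A$ is generated by at most $L$ elements, $|\Aut(A)|\leq\nu^L$, and there are at most $\nu^{dL}$ choices for $\alpha$. Given $\alpha$, the map $\pi$ is determined by its values on normal generators of $N$, and $\rho(N)\leq 11dL$ by Lemma~\ref{relators}. Hence there are at most $\nu^{1+12dL}$ choices for $M$.

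Every normal subgroup of index at most $n$ ends a chain $E=N_0>\cdots>N_t$ whose factors are chief factors of $E$. Their orders satisfy $\nu_1\cdots\nu_t\leq n$, so $t\leq L$. Padding with ones to length $\lfloor L\rfloor$, we see that there are at most $n^L$ sequences $(\nu_1,\ldots,\nu_t)$. Each belongs to at most $\prod_i\nu_i^{1+12dL}\leq n^{1+12dL}$ chains. Finally, $L+1+12dL\leq 13dL$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
We may assume that $n\geq 2$. Let $F$ be the free group of rank $d$. If $\Cay(G,S)$ has valency $d$ and at most $n$ vertices, then an ordering of $S$ defines an epimorphism $F\to G$. Its kernel has index at most $n$ and determines the graph up to isomorphism. The normal subgroups of $F$ of index at most $n$ are finite in number, so the quotient $E$ of $F$ by their intersection is finite. Now apply Proposition~\ref{normal} to $E$.
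\end{proof}

\section{Constructing many groups with few generators}\label{sec:history}

Mann~\cite{Mann} showed that, for some $c>0$ and infinitely many $n$, a non-abelian free group has at least $n^{c\log n}$ normal subgroups of index at most $n$. They are obtained by counting subspaces of a large elementary abelian central section. For Theorem~\ref{main} one also needs an exponent linear in $d$, involutions among the generators when $d$ is odd, and a way to tell the resulting graphs apart.

In~\cite{PSV}, the section is found by refining the lower central series of a free product of $d$ groups of order $2$. This uses rank estimates from~\cite{BNV} and the module structure described by Bryant and Kov\'acs~\cite{BK}. Symmetries of the generating set are removed by counting the subspaces fixed by a linear map of prime order, and Sylow's theorem then separates the graphs. A further theorem, due to Li, shows that they are GRRs when $d=3$.

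None of these steps is needed below. We place $\ell$ involutions on a cycle, let a dihedral group of order about $\ell/d$ permute them, and make their commutators central. There are about $\ell^2/2$ commutators, falling into about $d\ell/2$ orbits, and we choose one value for each orbit.

The observation that a section of class two has quadratically many commutators, so that linearly many survive the action of the top group, was used by Barnea and Schlage-Puchta~\cite{BSP} to obtain large normal subgroup growth. This is the closest precedent we know for our count. The groups themselves are finite dihedral variants of P.~Hall's central extensions of wreath products~\cite{Hall}; see also~\cite{Bodart}. Recognising generators from short cycles is a familiar way to produce GRRs; see for instance~\cite{LS}. What we add is a choice of generators for which this recognition works in every valency.

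\section{The proof of the lower bound}\label{sec:lower}

Fix $d\geq 3$, an even integer $m\geq 6$ and an integer $h\geq 1$. Set
$$k=d-2,\qquad q=2k-1,\qquad \ell=qm,\qquad U=\FF_2^h.$$

\subsection{The graphs}\label{sec:graphs}

View $X=\ZZ/\ell\ZZ$ as a cycle, with $x$ adjacent to $x\pm 1$. The reflections
$$r\colon x\mapsto -x\qquad\text{and}\qquad s\colon x\mapsto q-x$$
generate a dihedral group $D$ of order $2m$. Two points lie in the same $D$-orbit exactly when they agree up to sign modulo $q$. Hence each orbit contains exactly one of $0,\ldots,k-1$.

A \emph{labelling} is a function $f$ from the $2$-element subsets of $X$ to $U$ which is constant on $D$-orbits and vanishes precisely on the adjacent pairs. Given a labelling $f$, let $K_f$ be the group generated by $U$ and elements $e_x$, for $x\in X$, subject to the relations of $U$ and
\begin{equation}\label{relations}
U\text{ is central},\qquad e_x^2=1,\qquad [e_x,e_y]=f(x,y)\quad(x\neq y).
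\end{equation}
Order $X$ in any way. The relations allow each element of $K_f$ to be written as $u\prod_x e_x^{v_x}$, with $u\in U$ and $v\in\FF_2^X$. This expression is unique. Indeed, the rule
$$(u,v)(u',v')=\Bigl(u+u'+\sum_{x>y}v_xv'_yf(x,y),\ v+v'\Bigr)$$
makes $U\times\FF_2^X$ a group, because the sum is bilinear in $v$ and $v'$. This group is generated by $U$ and the standard basis vectors of $\FF_2^X$, and these satisfy~\eqref{relations}. So $|K_f|=2^{h+\ell}$.

The group $D$ permutes the relations~\eqref{relations}. It therefore acts on $K_f$, fixing $U$ pointwise and with $e_x^g=e_{x^g}$. In $K_f\rtimes D$, let
$$S=\{s,r,e_0,\ldots,e_{k-1}\},\qquad G_f=\langle S\rangle,\qquad\Gamma_f=\Cay(G_f,S).$$
Since $S$ consists of $d$ distinct involutions, $\Gamma_f$ is a connected $d$-valent graph. It has at most $2m\cdot 2^{h+\ell}$ vertices.

For $c\in S$, give the edge $\{g,cg\}$ the \emph{colour} $c$. We use the same names $s,r,e_0,\ldots,e_{k-1}$ for the colours whatever the labelling.

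\subsection{Counting the graphs}

The count rests on the next lemma, which we prove in Section~\ref{sec:cycles}.

\begin{lemma}\label{colours}
For any labellings $f$ and $f'$, every graph isomorphism $\Gamma_f\to\Gamma_{f'}$ preserves colours.
\end{lemma}

\begin{theorem}\label{count}
Each $\Gamma_f$ is a GRR, and these graphs fall into at least
$$(2^h-1)^{k(\ell/2-2)}\,2^{-h^2}$$
isomorphism classes.
\end{theorem}
\begin{proof}
For each $j\in\{2,\ldots,\ell/2-1\}$, there are $\ell$ pairs of points at distance $j$ in $X$. They form at least $\ell/|D|=k-\frac12$ orbits of $D$, and so at least $k$. Each orbit may be given any non-zero value, so there are at least $(2^h-1)^{k(\ell/2-2)}$ labellings.

Let $\varphi\colon\Gamma_f\to\Gamma_{f'}$ be an isomorphism. After composing with a right multiplication, we may assume that $\varphi(1)=1$. By Lemma~\ref{colours}, $\varphi(cg)=c\varphi(g)$ for all $c\in S$ and $g\in G_f$. Thus $\varphi$ is a group isomorphism taking each element of $S$ to its namesake. When $f=f'$, this says that $\varphi$ is the identity, and hence $\Gamma_f$ is a GRR.

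In general, each $e_x$ is a $D$-conjugate of one of $e_0,\ldots,e_{k-1}$, so $e_x\in G_f$ and $\varphi(e_x)=e_x$. Taking commutators gives $\varphi(f(x,y))=f'(x,y)$. The restriction of $\varphi$ to the span of the values of $f$ extends to a linear map $\lambda\colon U\to U$, and $f'=\lambda\circ f$. There are $2^{h^2}$ linear maps on $U$, so each isomorphism class arises from at most $2^{h^2}$ labellings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{grr}]
Let $t=\lfloor(\log n)/(6q)\rfloor$. Since $q<2d$ and $\log n\geq 96d$, we have $t\geq 8$. Take $m=4t$ and $h=qt$. Then $\ell=4h$ and
$$6h\leq\log n<6q(t+1)\leq 7h.$$
As $2m=8t\leq 2^h$, each $\Gamma_f$ has at most $2^{6h}\leq n$ vertices. Using Theorem~\ref{count} together with $2^h-1\geq 2^{h-1}$, $h\geq 8$ and $k\geq d/3$, we get
$$\log GRR_d(n)\geq 2k(h-1)^2-h^2\geq k(h^2-4h)\geq\frac{kh^2}{2}\geq\frac{d(\log n)^2}{294},$$
which implies the theorem.
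\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $a=1/300$ and $c_d=2^{31d^3}$. If $n\geq 2^{96d}$, apply Theorem~\ref{grr}. Otherwise $n^{ad\log n}\leq c_d$, and there is nothing to prove.
\end{proof}

\subsection{Short cycles: Lemma~\ref{colours}}\label{sec:cycles}

\begin{proof}[Proof of Lemma~\ref{colours}]
We recover the colours from the uncoloured graph $\Gamma_f$ by a rule that does not involve $f$.

A walk with colours $c_1,\ldots,c_j$ is closed if and only if $c_1\cdots c_j=1$. There is a homomorphism $K_f\rtimes D\to\FF_2^d$ which kills $U$, is constant on each $D$-orbit of the $e_x$, and maps $S$ to a basis. (The relation $(rs)^m=1$ is respected because $m$ is even.) Consequently,
\begin{equation}\label{parity}
\text{a closed walk uses each colour an even number of times.}
\end{equation}

\emph{Walks of length four.} By~\eqref{parity}, every $4$-cycle is coloured $c,c',c,c'$ with $c\neq c'$. So two edges at a vertex lie on a common $4$-cycle if and only if their colours commute.

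We list the commuting pairs in $S$. The reflections $r$ and $s$ do not commute. By the definition of a labelling, distinct $e_i,e_j\in S$ commute exactly when $|i-j|=1$. An element of $D$ commutes with $e_x$ exactly when it fixes $x$. Now $s$ fixes no point, as $q$ is odd and $\ell$ is even, while $r$ fixes only $0$ and $\ell/2$, and $\ell/2>q$. The commuting pairs are therefore the consecutive terms of the sequence
\begin{equation}\label{path}
r,\ e_0,\ e_1,\ \ldots,\ e_{k-1}.
\end{equation}
It follows that the edges of colour $s$ are those lying on no $4$-cycle. At each vertex, the $4$-cycles arrange the other $d-1$ edges in the order~\eqref{path}, up to reversal. It remains to tell the two ends apart.

\emph{Walks of length eight.} Call a closed walk \emph{alternating} if its colours are
$$c_1,s,c_2,s,c_3,s,c_4,s\qquad\text{with every }c_i\neq s.$$
We can already recognise such walks in the uncoloured graph. From each vertex there is one with $c_1=e_{k-1}$: the reflection $s$ interchanges the adjacent points $k-1$ and $k$, so
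$$(e_{k-1}s)^4=(e_{k-1}e_k)^2=1.$$

Suppose there were one with $c_1=r$. By~\eqref{parity}, the triple $(c_2,c_3,c_4)$ is
$$(r,r,r),\qquad(r,e_i,e_i),\qquad(e_i,e_i,r)\qquad\text{or}\qquad(e_i,r,e_i),$$
for some $i\in\{0,\ldots,k-1\}$. In the first three cases, projecting to $D$ gives $(rs)^4=1$ or $(rs)^2=1$, whereas $rs$ has order $m\geq 6$. In the last case, $r$ commutes with $se_is=e_{q-i}$, whereas $r$ fixes none of $1,\ldots,q$. So there is no such walk.

At each vertex, then, the edge of colour $e_{k-1}$ is the only end of~\eqref{path} that begins an alternating walk. This determines all the colours.
\end{proof}

\noindent\textbf{Remark.} The parameters in the proof of Theorem~\ref{grr} were chosen to keep the arithmetic short. For fixed $d$ and $n\to\infty$, one can instead choose $m$ so that $\ell\sim\frac{d+2}{2d}\log n$, and take $h=\lfloor\log n-\ell-\log(2m)\rfloor\sim\frac{d-2}{2d}\log n$. Theorem~\ref{count} then gives
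$$\log GRR_d(n)\geq\Bigl(\frac{(d-2)^2}{8d}-o(1)\Bigr)(\log n)^2.$$
This is the same constant that is obtained for Cayley graphs in~\cite[Section~5]{PSV}.

\begin{thebibliography}{99}
\bibitem{BSP} Y.~Barnea and J.-C.~Schlage-Puchta, Large normal subgroup growth and large characteristic subgroup growth, arXiv:1703.07866.

\bibitem{BNV} S.~R.~Blackburn, P.~M.~Neumann and G.~Venkataraman, \emph{Enumeration of Finite Groups}, Cambridge University Press, 2007.

\bibitem{Bodart} C.~Bodart, On finite extensions of lamplighter groups, arXiv:2507.13203.

\bibitem{BK} R.~M.~Bryant and L.~G.~Kov\'acs, Lie representations and groups of prime power order, \emph{J. London Math. Soc.} (2) \textbf{17} (1978), 415--421.

\bibitem{GKKL} R.~M.~Guralnick, W.~M.~Kantor, M.~Kassabov and A.~Lubotzky, Presentations of finite simple groups: profinite and cohomological approaches, \emph{Groups Geom. Dyn.} \textbf{1} (2007), 469--523; arXiv:0711.2817.

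\bibitem{Hall} P.~Hall, Finiteness conditions for soluble groups, \emph{Proc. London Math. Soc.} (3) \textbf{4} (1954), 419--436.

\bibitem{KLST} W.~Kimmerle, R.~Lyons, R.~Sandling and D.~N.~Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, \emph{Proc. London Math. Soc.} (3) \textbf{60} (1990), 89--122.

\bibitem{LS} P.-H.~Leemann and M.~de~la~Salle, Cayley graphs with few automorphisms, arXiv:1812.02199.

\bibitem{Lub} A.~Lubotzky, Enumerating boundedly generated finite groups, \emph{J. Algebra} \textbf{238} (2001), 194--199.

\bibitem{Mann} A.~Mann, Enumerating finite groups and their defining relations, \emph{J. Group Theory} \textbf{1} (1998), 59--64.

\bibitem{PSV} P.~Poto\v{c}nik, P.~Spiga and G.~Verret, Asymptotic enumeration of vertex-transitive graphs of fixed valency, \emph{J. Combin. Theory Ser. B} \textbf{122} (2017), 221--240. Numbering follows arXiv:1210.5736.
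\end{thebibliography}

\end{document}
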